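\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sub}{\mathrm{Sub}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Minimal models without freeness or invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a countably infinite group $G$, we determine which nonsingular $G$-systems, and which families of them, have a minimal model. The only obstruction is a condition on stabilizers. For each closed set of subgroups satisfying this condition, we construct continuum many minimal flows, as disjoint as their stabilizers allow, each of which models exactly the systems with stabilizers in that set. In particular, there are continuum many mutually disjoint free minimal flows, each modeling every free nonsingular system. Zucker proved this for measure-preserving systems.
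\end{abstract}

Throughout, $G$ is a countably infinite group. A \emph{$G$-system} is a Borel action of $G$ on a standard Borel probability space $(X,\mu)$, atoms allowed, which sends null sets to null sets. It is \emph{pmp} if $\mu$ is invariant, \emph{free} if almost every stabilizer $G_x$ is trivial, and \emph{aperiodic} if almost every orbit is infinite. A \emph{flow} is a non-empty compact Hausdorff space on which $G$ acts continuously, and it is \emph{minimal} if it has no proper subflow. A metrizable flow $Y$ is a \emph{model} of $(X,\mu)$ if some invariant conull Borel subset of $X$ admits an equivariant Borel injection into $Y$. For a pmp system, the image of $\mu$ is then an invariant measure on $Y$.

Weiss \cite{W} found a minimal flow which models all free pmp systems, and Elek \cite{E} found a free one. Zucker \cite{Z} showed that there are continuum many such free flows which are \emph{mutually disjoint}, meaning that their product is minimal. Weiss's theorem was extended to locally compact groups in \cite{JZ}. Recently, Hartman and Zimhoni \cite{HZ} showed that each free $G$-system has a minimal model, built from that system, and that the free systems which are stationary for a fixed generating random walk have a common one. Freeness cannot simply be dropped: Glasner and Weiss \cite{GW} gave an ergodic pmp action of the lamplighter group with no minimal model.

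We remove the assumption of invariance and replace freeness by a necessary and sufficient condition. Let $\Sub(G)\subseteq 2^G$ be the compact space of subgroups, on which $G$ acts by conjugation. A finite $F\subseteq G$ is \emph{confining} for a subgroup $K$ if it meets every conjugate of $K$ (see \cite{LM}). We call a subflow $\cS\subseteq\Sub(G)$ \emph{admissible} if its members have infinite index and all have the same confining sets.

Given a subflow $\cS\subseteq \Sub(G)$, a metrizable flow is \emph{$\cS$-universal} if all of its stabilizers lie in $\cS$ and it models every $G$-system whose stabilizers lie almost surely in $\cS$. Considering the systems $G/K$, we see that its set of stabilizers is exactly $\cS$. A family $\{Y_i: i\in I\}$ of such flows is \emph{mutually disjoint over $\cS$} if the flow
\[
\textstyle\prod^{\cS}_i Y_i:=\{y\in\prod_i Y_i:\text{ some $K\in\cS$ fixes every $y_i$}\}
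\]
is minimal. When $\cS$ contains the trivial subgroup, this is mutual disjointness.

\begin{theorem}\label{Thm:Main}
For a subflow $\cS\subseteq\Sub(G)$, the following are equivalent.
\begin{enumerate}
\item $\cS$ is admissible.
\item $\cS\subseteq\overline{\{G_y:y\in Y\}}$ for some infinite minimal flow $Y$.
\item There is a minimal, $\cS$-universal Cantor flow.
\item There is a family $\{Y_i:i<\mathfrak c\}$ of minimal, $\cS$-universal Cantor flows which is mutually disjoint over $\cS$.
\end{enumerate}
\end{theorem}

Taking $\cS=\{\{1_G\}\}$ strengthens the main theorems of both \cite{Z} and \cite{HZ}.

\begin{theorem}\label{Thm:Free}
There is a mutually disjoint family $\{Y_i:i<\mathfrak c\}$ of free, minimal Cantor flows, each of which models every free $G$-system.
\end{theorem}

Every minimal subflow of $\Sub(G)$ whose members have infinite index is admissible. So Theorem~\ref{Thm:Main} also extends to all admissible sets the theorem of Elek \cite{E2} and Matte Bon and Tsankov \cite{MT} that such a subflow is the set of stabilizers of a minimal flow.

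Theorem~\ref{Thm:Main} settles the existence problem for minimal models. A minimal flow with a finite orbit consists of that orbit, so only aperiodic systems are at issue. For finite $F\subseteq G$, write $X^F=\{x\in X: fx\neq x\text{ for all }f\in F\}$.

\begin{theorem}\label{Thm:Criterion}
A non-empty family of aperiodic $G$-systems has a common minimal model iff for every finite $F\subseteq G$, either $X^F$ is null in every system of the family, or there is one finite $C\subseteq G$ such that $CX^F$ is conull in every system of the family.
\end{theorem}

In the last section we show that disjointness over $\cS$ cannot in general be improved to disjointness, and that discarding a null set is unavoidable.

From \cite{Z} we take the plan of overwriting near sparse markers (an idea adapted there from \cite{FTVF}), passing to the limit by Borel--Cantelli, and applying Mycielski's theorem to a tree of constructions. The averaging over translates in Lemma~\ref{Lem:Markers} appears for free actions in \cite{HZ}; we use it with bounds independent of the measure. Colorings are used to control stabilizers in \cite{E}. The local lemma enters as in Bernshteyn's proof \cite{B} of the Bernoulli disjointness theorem of \cite{GTWZ}. The new difficulty is that a pattern seen on one orbit must be copied to orbits with other stabilizers, without creating stabilizers outside $\cS$.

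\section{Confining sets}

We begin with the obstruction, which is the semicontinuity argument of \cite{GW}. Notice that $[G:K]\geq n$ iff some set of the form $\{g_i^{-1}g_j: i,j<n,\ i\neq j\}$ is not confining for $K$. Hence subgroups with the same confining sets have the same index.

\begin{prop}\label{Prop:Necessary}
If $Y$ is an infinite minimal flow, then $\mathcal T=\overline{\{G_y:y\in Y\}}$ is admissible.
\end{prop}

\begin{proof}
Suppose $F$ is not confining for some member of $\mathcal T$. The subgroups missing $F$ form a clopen set, so the open set $Y^F$ is non-empty. By minimality, $CY^F=Y$ for some finite $C$. The closed condition ``$c^{-1}Lc\cap F=\emptyset$ for some $c\in C$'' then holds for each $L=G_y$, hence for each $L\in\mathcal T$. So $F$ is confining for no member of $\mathcal T$. The common index is infinite, as $Y$ has no finite orbit.
\end{proof}

\begin{rem}
In the lamplighter group, let $K_A=\bigoplus_{A}\mathbb Z/2\mathbb Z$ for $A\subseteq\mathbb Z$, and let $\Sigma\subseteq 2^{\mathbb Z}$ be a subshift. If every $A\in\Sigma$ misses arbitrarily long intervals, then $\{K_A:A\in\Sigma\}$ is admissible, since only sets containing $1_G$ are confining. For $\Sigma=2^{\mathbb Z}$ it is not admissible, and this is the example of \cite{GW}.
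\end{rem}

From now until the proof of Theorem~\ref{Thm:Main}, fix an admissible $\cS$. An \emph{$\cS$-set} is a $G$-set all of whose stabilizers lie in $\cS$. A \emph{window} is a finite symmetric subset of $G$ containing $1_G$. Given a window $B$, a subset $M$ of a $G$-set is \emph{$B$-separated} if $M\cap Bv=\{v\}$ for each $v\in M$.

\begin{lemma}\label{Lem:Recur}
Let $K\in\cS$ and let $B$ be a window. There is a window $C$ such that for every point $v$ of every $\cS$-set, some $u\in Cv$ satisfies $G_u\cap B\subseteq K$. In particular, every orbit contains infinitely many such $u$.
\end{lemma}

\begin{proof}
The set $B\setminus K$ is not confining for $K$, so it is confining for no member of $\cS$. Thus the open sets $\{L: cLc^{-1}\cap B\subseteq K\}$, for $c\in G$, cover $\cS$, and finitely many suffice. The last claim holds because orbits are infinite.
\end{proof}

A \emph{minimal trace} on a window $B$ is an inclusion-minimal member $N$ of $\{K\cap B:K\in\cS\}$. Once $B$ and $N$ are fixed, a point $v$ of an $\cS$-set is \emph{good} if $G_v\cap B\subseteq N$, or equivalently $G_v\cap B=N$.

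We use two facts from \cite[Section 4]{KST}. In a Borel graph of degree at most $d$, every Borel set has a Borel maximal independent subset, and there is a Borel proper coloring with $d+1$ colors.

\begin{lemma}\label{Lem:Markers}
Let $B$ and $J$ be windows, $N$ a minimal trace on $B$, and $\ell\geq1$. There is a window $C$ with the following properties.
\begin{enumerate}
\item[(a)] For every point $v$ of every $\cS$-set, there is a good $u$ with $Bu\subseteq Cv$.
\item[(b)] For every standard Borel $\cS$-set $X$ and Borel probability measure $\mu$ on $X$, there is a $B$-separated Borel set $M$ of good points with $CM=X$ and $\mu(JM)\leq1/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Recur}, (a) holds for all large $C$. For (b), fix $H\in\cS$, and let $o$ be the base point of $G/H$. Choose good points $t_1o,\dots,t_\ell o$ with the sets $Jt_jo$ pairwise disjoint. Let $B'$ be a window containing all the sets $t_j^{-1}Bt_j$ and $t_i^{-1}J^2t_j$. Let $C'$ be given by Lemma~\ref{Lem:Recur} for $H$ and $B'$, and take $C$ to contain each $t_jB'C'$.

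Given $X$, let $M'$ be a Borel maximal $B'$-separated subset of $\{x:G_x\cap B'\subseteq H\}$. Then $M'$ meets $B'C'x$ for every $x$, so $Ct_jM'=X$. As $t_j^{-1}Bt_j\subseteq B'$, the set $t_jM'$ is $B$-separated, and $G_{t_jx}\cap B\subseteq G_{t_jo}\cap B=N$ for $x\in M'$.

Suppose $at_ix=a't_jx'$ with $a,a'\in J$ and $x,x'\in M'$. Then $x'\in B'x$, so $x'=x$. Therefore $(a't_j)^{-1}at_i\in G_x\cap B'\subseteq H$, which gives $at_io=a't_jo$ and $i=j$. So the $\ell$ sets $Jt_jM'$ are pairwise disjoint, and $M=t_jM'$ works for some $j$.
\end{proof}

\section{Flexible rules}

We need a version of strong irreducibility which applies to all $\cS$-sets at once. A \emph{rule} consists of a finite alphabet $A$, a window $R$, and a set $\cL\subseteq A^R$. A partial labeling $z$ of a $G$-set by $A$ \emph{obeys the rule at $v$} if it is defined on $Rv$ and the pattern $r\mapsto z(rv)$ lies in $\cL$. A labeling is \emph{legal} if it obeys the rule everywhere.

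Let $G$ act on $A^G$ by $(g\cdot z)(h)=z(hg)$. The \emph{subshift of the rule} is
\[
\Omega=\{z\in A^G: z\text{ is fixed by some member of $\cS$, and }(g\cdot z)|_R\in\cL\text{ for all }g\in G\}.
\]
It is closed because $\cS$ is compact. For $K\in\cS$, we identify the points of $\Omega$ fixed by $K$ with the legal labelings of $G/K$.

\begin{defin}
Let $D\supseteq R$ be a window. The rule is \emph{$D$-flexible} if the following holds for every $\cS$-set $V$ and every $P\subseteq V$: any partial labeling which obeys the rule at each point of $DP$ agrees on $P$ with some legal labeling of $V$. The rule is \emph{flexible} if it is $D$-flexible for some $D$.
\end{defin}

\begin{lemma}\label{Lem:Plant}
Fix a $D$-flexible rule with subshift $\Omega$ and a window $F$, and set $F^+=FD^4F$. Let $S$ be an $F^+$-separated subset of an $\cS$-set $V$. For each $v\in S$, let $z^v\in\Omega$ be fixed by every element of $G_v\cap F^+$. Then there is a legal labeling $w$ of $V$ with $w(fv)=z^v(f)$ for all $v\in S$ and $f\in F$.
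\end{lemma}

\begin{proof}
Label $tv$ by $z^v(t)$ for $v\in S$ and $t\in D^2F$. This is well defined: if $tv=t'v'$, then $v=v'$ and $t^{-1}t'\in G_v\cap F^+$, so $z^v(t)=z^v(t')$. This partial labeling obeys the rule on $DFS$, so flexibility applies with $P=FS$.
\end{proof}

We now enlarge a flexible rule. Let $B$, $N$, $C$ satisfy Lemma~\ref{Lem:Markers}(a), and let $F$ be a window. The \emph{extension with parameters $(B,N,C,F)$} has alphabet $A\times2\times2\times|F^5|$. The four coordinates record an \emph{old label}, a \emph{bit}, whether the point is a \emph{marker}, and a \emph{color}. A labeling $z$ obeys the new rule at $v$ if the following conditions hold.
\begin{enumerate}
\item[(R1)] The old labels obey the old rule at $v$.
\item[(R2)] The set $Cv$ contains a marker. If $h\in B$ and both $v$ and $hv$ are markers, then $h\in N$.
\item[(R3)] There is $K\in\cS$ such that for every $h\in F$:
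\begin{itemize}
\item if $h\in K$, then $z(uhv)=z(uv)$ for all $u\in F$;
\item if $h\notin K$, then $z(uhv)\neq z(uv)$ for some $u\in F^2$.
\end{itemize}
\end{enumerate}
These conditions depend only on the pattern $r\mapsto z(rv)$ on a window $R'\supseteq R\cup B\cup C\cup F^3$. The bits are unconstrained.

We make two observations about labelings of $\cS$-sets. First, if (R2) holds at a marker $v$, then $G_v\cap B\subseteq N$. So $v$ is good and $G_v\cap B=N$, whence $v$ is the only marker in $Bv$. Conversely, any $B$-separated set of good points which meets every $Cv$ satisfies (R2).

Second, call a point $x$ \emph{fresh} if its color differs from that of every other point of $F^5x$. If $u\in F^2$ and $uv$ is fresh, then (R3) holds at $v$ with $K=G_v$. Indeed, for $h\in F\setminus G_v$, the point $uhv=(uhu^{-1})uv$ lies in $F^5uv\setminus\{uv\}$.

\begin{lemma}\label{Lem:Extend}
The extension of a flexible rule is flexible. Moreover, every legal labeling of an $\cS$-set for the old rule is the first coordinate of a legal labeling for the new rule.
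\end{lemma}

\begin{proof}
Suppose the old rule is $D$-flexible, and let $D'$ be a window containing $D$, $R'$ and $C^2$. Let $z$ be a partial labeling of an $\cS$-set obeying the new rule on $D'P$. We extend $z|_P$ one coordinate at a time. The old labels extend by flexibility, and the bits extend arbitrarily.

Let $M_0$ be the set of markers of $z$ in $C^2P$, which is a $B$-separated set of good points. Enlarge it to a set $M$ which is maximal among $B$-separated subsets of $M_0\cup\{u\notin P: u\text{ is good}\}$. This adds no marker in $P$. If $v\in CP$, then $Cv$ meets $M_0$. If $v\notin CP$, take a good $u$ with $Bu\subseteq Cv$. Then $u\notin P$, so $M$ meets $Bu$ by maximality. Thus $M$ satisfies (R2).

Since there are $|F^5|$ colors, we can color the points outside $P$ greedily so that all of them are fresh. Then (R3) holds at $v$ whenever $F^2v\not\subseteq P$. If $F^2v\subseteq P$, keep the subgroup $K$ which witnessed (R3) at $v$ for $z$. The required equalities involve only points of $P$, so they persist. An inequality $z(uhv)\neq z(uv)$ with $u\in F^2$ persists if $uhv\in P$. Otherwise it persists because $uhv$ is fresh and $uv\in F^5uhv\setminus\{uhv\}$.

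For the last claim, choose markers and colors in the same way with $P=\emptyset$.
\end{proof}

\section{The map $\phi$}

If $\Omega'$ is the subshift of an extension of a rule with subshift $\Omega$, let $\pi\colon\Omega'\to\Omega$ be the map which reads off the old labels. We construct a second map, which writes a list of all $F$-patterns of $\Omega$ around each marker.

\begin{prop}\label{Prop:Phi}
Fix a flexible rule with subshift $\Omega$ and a window $F$. There are a window $T$ and a minimal trace $N$ on $B=T^2$ with the following property. If $\Omega'$ is the subshift of any extension with parameters of the form $(B,N,C,F')$, then there is a continuous equivariant $\phi\colon\Omega'\to\Omega$ such that:
\begin{enumerate}
\item[(a)] $\phi(x)(1_G)$ depends only on $x|_{T^2}$, and it equals $\pi(x)(1_G)$ if $x$ has no marker in $T$.
\item[(b)] If $K\in\cS$ fixes $z\in\Omega$ and $L\in\cS$ fixes $x\in\Omega'$, then for some $g\in TC$ we have $gLg^{-1}\cap F\subseteq K$ and $(g\cdot\phi(x))|_F=z|_F$.
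\end{enumerate}
\end{prop}

\begin{proof}
Suppose the rule $(A,R,\cL)$ is $D$-flexible, and set $F^+=FD^4F$. There are finitely many pairs $(z|_F,K\cap F)$ with $K\in\cS$ fixing $z\in\Omega$. Choose representatives $(z^j,K_j)$. Fix $H\in\cS$, and let $o$ be the base point of $G/H$. By Lemma~\ref{Lem:Recur}, there are distinct points $t_jo$, forming an $F^+$-separated set, with $G_{t_jo}\cap F^+\subseteq K_j$. Lemma~\ref{Lem:Plant} gives a legal labeling $w$ of $G/H$ with $w(ft_jo)=z^j(f)$ for $f\in F$.

Choose windows $E_0\supseteq\bigcup_jFt_j$, $E\supseteq D^4E_0$ and $T\supseteq D^2E$. Set $B=T^2$, and let $N\subseteq H\cap B$ be a minimal trace on $B$. If $v$ is good and $t,t'\in T$, then $tv=t'v$ iff $t^{-1}t'\in N$. Likewise, $tv\in Ev$ iff $t\in EN$.

Call $q\in A^T$ a \emph{repair} of $p\in A^T$ if
\begin{itemize}
\item $q(t)=q(t')$ whenever $t^{-1}t'\in N$,
\item $q(t)=p(t)$ for $t\in T\setminus EN$,
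\item $q(e)=w(eo)$ for $e\in E_0$,
\item the pattern $r\mapsto q(rs)$ lies in $\cL$ for each $s\in RE$.
\end{itemize}
Suppose that $z$ is a legal labeling of an $\cS$-set $V$, that $v$ is good, and that $p(t)=z(tv)$. We claim that $p$ has a repair. Label $tv$ by $w(to)$ for $t\in D^2E_0$; this is well defined since $N\subseteq H$. Label $D^2(V\setminus Ev)$ by $z$. The two domains are disjoint because $D^4E_0\subseteq E$. This partial labeling obeys the rule on $DP$, where $P=E_0v\cup(V\setminus Ev)$. If $z'$ is a legal labeling agreeing with it on $P$, then $t\mapsto z'(tv)$ is a repair of $p$.

For each $p$ which has a repair, fix one and call it $\hat p$. Given $x\in\Omega'$ and $g\in G$, set
\[
\phi(x)(g)=\begin{cases}
\hat p(t)&\text{if $g=tm$, where $t\in T$, $m$ is a marker of $x$, and $p=(m\cdot\pi(x))|_T$,}\\
\pi(x)(g)&\text{if there are no such $t$ and $m$.}
\end{cases}
\]
To check that this is well defined and lies in $\Omega$, pick $L\in\cS$ fixing $x$ and view $x$ as a labeling of $G/L$. The markers $v$ are good and $B$-separated, so the sets $Tv$ are pairwise disjoint. On each of them, the formula replaces the old labels by $tv\mapsto\hat p(t)$, which is well defined and changes labels only inside $Ev$. The rule holds on $REv$ by the last condition on a repair. At any point outside all the sets $REv$, no label seen by the rule has changed. So $\phi(x)$ is a legal labeling of $G/L$. The formula does not involve $L$, and it shows that $\phi$ is continuous and equivariant and satisfies (a).

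For (b), take $j$ with $(z|_F,K\cap F)=(z^j|_F,K_j\cap F)$. Take $c\in C$ such that $v=cL$ is a marker of $x$, and set $g=t_jc$. For $f\in F$ we have $\phi(x)(ft_jc)=w(ft_jo)=z(f)$. Since $t_j^{-1}Ft_j\subseteq B$ and $G_v\cap B\subseteq H$, we also have
\[
gLg^{-1}\cap F=G_{t_jv}\cap F\subseteq G_{t_jo}\cap F\subseteq K_j\cap F\subseteq K.\qedhere
\]
\end{proof}

\section{A tree of inverse limits}

Fix windows $I_0\subseteq I_1\subseteq\cdots$ with union $G$. We define flexible rules, with subshifts $\Omega_n$, and windows $F_n$. Rule $0$ has a one-letter alphabet and forbids nothing, and $F_0=I_0$. Given rule $n$ and $F_n$, we make the following choices in order.
\begin{itemize}
\item Proposition~\ref{Prop:Phi}, applied to rule $n$ and $F_n$, gives $T_n$, $B_n$ and $N_n$.
\item Lemma~\ref{Lem:Markers}, applied to $B_n$, $N_n$, a window $J\supseteq F_nT_n$ and $\ell=2^n$, gives $C_n$.
\item $F_{n+1}$ is a window containing $F_n$ and $T_n^2T_{n-1}^2\cdots T_0^2I_{n+1}$.
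\item Rule $n+1$ is the extension of rule $n$ with parameters $(B_n,N_n,C_n,F_{n+1})$.
\end{itemize}
We obtain two maps $\Omega_{n+1}\to\Omega_n$, namely $\phi_n^0=\pi$ and $\phi_n^1=\phi$. For $\alpha\in2^\omega$ and $k\leq n$, let
\[
\Phi^\alpha_{k,n}=\phi_k^{\alpha(k)}\circ\cdots\circ\phi_{n-1}^{\alpha(n-1)}\colon\Omega_n\to\Omega_k.
\]
By Proposition~\ref{Prop:Phi}(a) and the choice of $F_n$,
\begin{equation}\label{Eq:Local}
\Phi^\alpha_{k,n}(z)|_{I_n}\text{ depends only on }z|_{F_n}.
\end{equation}
Our flows are the inverse limits
\[
\textstyle Y_\alpha=\{(z_n)_n\in\prod_n\Omega_n: z_n=\phi_n^{\alpha(n)}(z_{n+1})\text{ for all }n\}.
\]
They are compact, metrizable and zero-dimensional.

\begin{prop}\label{Prop:Universal}
For every $\alpha\in2^\omega$, the flow $Y_\alpha$ is $\cS$-universal.
\end{prop}

\begin{proof}
Let $y=(z_n)_n\in Y_\alpha$. For $n\geq1$, let $K_n\in\cS$ witness (R3) for $z_n$ at the identity, and pass to a subsequence along which $K_n\to K\in\cS$. If $h\notin K$, then $h\in F_n\setminus K_n$ for some $n$, so $h\cdot z_n\neq z_n$. If $h\in K$, then for infinitely many $n$, the points $h\cdot z_n$ and $z_n$ agree on $F_n$. For these $n$ and all $k\leq n$, the points $h\cdot z_k$ and $z_k$ agree on $I_n$ by \eqref{Eq:Local}. So $h\cdot y=y$. This shows that $G_y=K\in\cS$.

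Now let $(X,\mu)$ be a $G$-system with stabilizers almost surely in $\cS$. Discarding a null set, we assume $X$ is an $\cS$-set. Let $(X_n)_n$ list a countable family of Borel sets separating points, with each set listed infinitely often. Let $M_n\subseteq X$ be given by Lemma~\ref{Lem:Markers}(b) for the $n$-th set of parameters. We define Borel labelings $\zeta_n$ of $X$, legal for rule $n$. The labeling $\zeta_0$ is constant. The labeling $\zeta_{n+1}$ has old labels $\zeta_n$, bits $1_{X_n}$, markers $M_n$, and a Borel coloring for which every point is fresh. Let $z_n(x)\in\Omega_n$ be the point $g\mapsto\zeta_n(gx)$.

Set $W_n=F_nT_nM_n$, so that $\mu(W_n)\leq2^{-n}$. By Borel--Cantelli and nonsingularity, the invariant Borel set
\[
X'=\{x:\text{ for each $g\in G$, the point $gx$ lies in only finitely many }W_n\}
\]
is conull. If $x\notin W_n$, then $\phi_n^{\alpha(n)}(z_{n+1}(x))$ agrees with $z_n(x)$ on $F_n$, by Proposition~\ref{Prop:Phi}(a). By \eqref{Eq:Local}, the points $\Phi^\alpha_{k,n+1}(z_{n+1}(x))$ and $\Phi^\alpha_{k,n}(z_n(x))$ then agree on $I_n$ for every $k\leq n$. So for $x\in X'$, the limit
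\[
f_k(x)=\lim_n\Phi^\alpha_{k,n}(z_n(x))\in\Omega_k
\]
exists. By continuity of the bonding maps, $f=(f_k)_k$ takes values in $Y_\alpha$. It is Borel and equivariant.

If $x\notin W_n$ for all $n\geq k$, then $f_k(x)(1_G)=\zeta_k(x)$. Thus $f(x)=f(x')$ implies that $1_{X_n}(x)=1_{X_n}(x')$ for all large $n$, and so $x=x'$.
\end{proof}

\section{Minimality and disjointness}

We prove minimality and disjointness together, keeping track of a subgroup along with the labelings. For $m\geq0$, set
\[
\Omega_n^{(m)}=\{(L,x^1,\dots,x^m)\in\cS\times\Omega_n^m: L\text{ fixes each }x^i\},
\]
with the diagonal action. The \emph{box} with center $\xi=(K,z^1,\dots,z^m)\in\Omega_n^{(m)}$ and window $F$ is
\[
[\xi,F]=\{(L,x^1,\dots,x^m)\in\Omega_n^{(m)}: L\cap F\subseteq K\text{ and }x^i|_F=z^i|_F\text{ for each }i\}.
\]
There are countably many boxes. Given $\bar\alpha=(\alpha_1,\dots,\alpha_m)\in(2^\omega)^m$, let $\Phi^{\bar\alpha}_{k,n}\colon\Omega_n^{(m)}\to\Omega_k^{(m)}$ keep $L$ and apply $\Phi^{\alpha_i}_{k,n}$ to $x^i$. We say that $\bar\alpha$ \emph{forces $U\subseteq\Omega_k^{(m)}$ at stage $n$} if there is a finite $C\subseteq G$ such that $C\cdot\Phi^{\bar\alpha}_{k,n}(\eta)$ meets $U$ for every $\eta\in\Omega_n^{(m)}$. This depends only on the restrictions of the $\alpha_i$ to $[k,n)$, and it persists at later stages with the same $C$.

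We will use the Lov\'asz local lemma \cite[Corollary 5.1.2]{AS}. Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $ep(d+1)\leq1$, then with positive probability none of them occurs.

\begin{lemma}\label{Lem:Force}
Every box in $\Omega_k^{(m)}$ is forced at some stage by some $\bar\alpha\in(2^\omega)^m$.
\end{lemma}

\begin{proof}
We induct on $m$, the case $m=0$ being Lemma~\ref{Lem:Recur}. Let $U=[(K,z^1,\dots,z^m),F]$, and set $U^-=[(K,z^1,\dots,z^{m-1}),F]$. Suppose rule $k$ is $D$-flexible, and set $F^+=FD^4F$ and $b=|F^+|$. Call a point $u$ of an $\cS$-set \emph{receptive} if $G_u\cap F^+\subseteq K$. Choose $\ell$ with
\[
e(1-2^{-b})^\ell(\ell^2b^2+1)\leq1.
\]

\emph{Step 1: the first $m-1$ coordinates visit $U^-$ in clusters.} Fix $H\in\cS$, and let $o$ be the base point of $G/H$. Choose receptive points $t_1o,\dots,t_\ell o$ with the sets $F^+t_jo$ pairwise disjoint. By Lemma~\ref{Lem:Plant}, there are $w^1,\dots,w^{m-1}\in\Omega_k$, fixed by $H$, with $(t_j\cdot w^i)|_F=z^i|_F$ for all $i$ and $j$. Let $F'$ be a window containing all the sets $Ft_j$ and $t_i^{-1}(F^+)^2t_j$, and set $U'=[(H,w^1,\dots,w^{m-1}),F']$.

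Call a point $v$ \emph{spread} if $G_v\cap F'\subseteq H$. For such $v$, the points $t_jv$ are receptive and the sets $F^+t_jv$ are pairwise disjoint, because the same is true for $o$. In particular, $t_j\cdot U'\subseteq U^-$ for each $j$. By induction, some $(\alpha_1,\dots,\alpha_{m-1})$ forces $U'$ at some stage $n$, say with the finite set $C$.

\emph{Step 2: a labeling which meets every cluster.} Let $F''$ be a window containing $c^{-1}F'c$ and $Ft_jc$ for all $c\in C$ and all $j$. Choose $H^*\in\cS$ so that $H^*\cap F''$ is a minimal trace on $F''$, and let $o^*$ be the base point of $G/H^*$. Put each point of $G/H^*$ into a set $S_0$ independently with probability $1/2$, and let
\[
S=\{u: u\text{ is receptive and }S_0\cap F^+u=\{u\}\}.
\]
This set is $F^+$-separated. For each spread $v\in Co^*$, consider the event that no $t_jv$ lies in $S$. The $\ell$ events $t_jv\in S$ are independent, and each has probability at least $2^{-b}$. So our event has probability at most $(1-2^{-b})^\ell$. It is determined by $S_0\cap\bigcup_jF^+t_jv$, so it is mutually independent of the corresponding events for $v'\notin\bigcup_{i,j}t_i^{-1}(F^+)^2t_jv$. This leaves out at most $\ell^2b^2$ events.

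By the local lemma, we can fix $S$ so that none of these events occurs. Apply Lemma~\ref{Lem:Plant} to $S$, using $z^m$ at each point. We get $z^*\in\Omega_k$, fixed by $H^*$, such that
\begin{equation}\label{Eq:Hit}
\text{if $c\in C$ and $co^*$ is spread, then }(t_jc\cdot z^*)|_F=z^m|_F\text{ for some }j.
\end{equation}

\emph{Step 3: the last coordinate.} Take $n'\geq n$ with $F''\subseteq F_{n'}$. Let $\alpha_m$ have a single $1$, at position $n'$, so that $\Phi^{\alpha_m}_{k,n'}$ acts letter by letter. By Lemma~\ref{Lem:Extend}, $z^*$ has a preimage $z^{**}\in\Omega_{n'}$ under this map which is fixed by $H^*$.

Let $(L,y^1,\dots,y^m)$ be any point in the image of $\Phi^{\bar\alpha}_{k,n'+1}$. Proposition~\ref{Prop:Phi}(b), applied to $z^{**}$ and $H^*$, gives $g\in T_{n'}C_{n'}$ with
\[
gLg^{-1}\cap F''\subseteq H^*\qquad\text{and}\qquad(g\cdot y^m)|_{F''}=z^*|_{F''}.
\]
As $H^*\cap F''$ is a minimal trace, $gLg^{-1}\cap F''=H^*\cap F''$. By Step 1, there is $c\in C$ with $cg\cdot(L,y^1,\dots,y^{m-1})\in U'$. Since $c^{-1}F'c\subseteq F''$, we have
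\[
G_{co^*}\cap F'=cgLg^{-1}c^{-1}\cap F'\subseteq H,
\]
so $co^*$ is spread. Take $j$ as in \eqref{Eq:Hit}. Since $Ft_jc\subseteq F''$, we get $(t_jcg\cdot y^m)|_F=z^m|_F$. Also $t_jcg\cdot(L,y^1,\dots,y^{m-1})\in U^-$. So $\bar\alpha$ forces $U$ at stage $n'+1$, with the finite set $\{t_1,\dots,t_\ell\}CT_{n'}C_{n'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
The implications $(4)\Rightarrow(3)\Rightarrow(2)$ are immediate, and $(2)\Rightarrow(1)$ follows from Proposition~\ref{Prop:Necessary}. Assume (1).

For $m\geq1$ and a box $U\subseteq\Omega_k^{(m)}$, let $O_U\subseteq(2^\omega)^m$ consist of those $\bar\alpha$ such that for some $n\geq k$, either $(\Phi^{\bar\alpha}_{k,n})^{-1}(U)$ is empty or $\bar\alpha$ forces $U$ at stage $n$. This set is open. To see that it is dense, fix the first $n_0\geq k$ digits of each $\alpha_i$. If $(\Phi^{\bar\alpha}_{k,n_0})^{-1}(U)$ is non-empty, then by continuity it contains a box $U_0$, centered at any of its points and with a large enough window. By Lemma~\ref{Lem:Force}, we can choose the remaining digits to force $U_0$, and these then force $U$.

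By Mycielski's theorem \cite[19.1]{K}, there is a Cantor set $\mathcal C\subseteq2^\omega$ such that every $m$-tuple of distinct points of $\mathcal C$ lies in $O_U$, for all $m$, $k$ and boxes $U\subseteq\Omega_k^{(m)}$. We claim that $Z=\prod^{\cS}_{\alpha\in\mathcal C}Y_\alpha$ is minimal.

Let $y,y'\in Z$ be fixed by $K,L\in\cS$, respectively. A basic neighborhood of $y$ prescribes, for some $k$ and some distinct $\alpha_1,\dots,\alpha_m\in\mathcal C$, the $\Omega_k$-coordinates of $y_{\alpha_1},\dots,y_{\alpha_m}$ on a window $F$. Let $U$ be the box with window $F$ centered at $K$ and these coordinates. The point $y$ shows that $(\Phi^{\bar\alpha}_{k,n})^{-1}(U)$ is never empty. So $\bar\alpha$ forces $U$ at some stage $n$. Applying this to $L$ and the $\Omega_n$-coordinates of the $y'_{\alpha_i}$, we see that the orbit of $y'$ meets the given neighborhood. This proves the claim.

By Proposition~\ref{Prop:Universal}, each $Y_\alpha$ is $\cS$-universal, so its set of stabilizers is $\cS$. Hence $Z$ projects onto $Y_\alpha$ for each $\alpha\in\mathcal C$, and $Y_\alpha$ is minimal. An infinite minimal flow has no isolated points, so $Y_\alpha$ is a Cantor set.
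\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Criterion}]
If $Y$ is a common minimal model, then the open set $Y^F$ is either empty or satisfies $CY^F=Y$ for some finite $C$. This gives the stated condition.

Conversely, assume the condition. Let $\cS$ be the closure of the union, over the family, of the supports of the laws of $G_x$. By nonsingularity, $\cS$ is a subflow of $\Sub(G)$. Suppose $F$ is not confining for some member of $\cS$. Then the clopen set of subgroups missing $F$ meets one of the supports, so $X^F$ is non-null in some system. Take $C$ as in the condition. The closed property ``$c^{-1}Lc\cap F=\emptyset$ for some $c\in C$'' holds on every support, hence on $\cS$. So the members of $\cS$ have the same confining sets, and therefore the same index. By aperiodicity this index is infinite, and Theorem~\ref{Thm:Main} applies.
\end{proof}

\section{Sharpness}

We first compare disjointness over $\cS$ with disjointness.

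\begin{prop}
Let $\cS$ be admissible.
\begin{enumerate}
\item The flows in Theorem~\ref{Thm:Main}(4) are pairwise non-isomorphic.
\item If $\cS$ contains a normal subgroup, then they are mutually disjoint.
\item If $\cS$ contains no normal subgroup, then no two $\cS$-universal flows have a minimal product.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), the graph of an isomorphism $Y_i\to Y_j$ with $i\neq j$ would be a subflow of the minimal flow $Y_i\times^{\cS}Y_j$, hence all of it. But for $K\in\cS$, the flow $Y_j$ models two disjoint copies of $G/K$. So it has two points with stabilizer $K$, and $Y_i\times^{\cS}Y_j$ is not a graph.

For (2), let $K\in\cS$ be normal. For each $g\in K$, the set $\{g\}$ is confining for $K$, hence for every member of $\cS$. So every member of $\cS$ contains $K$, and $\prod_i^{\cS}Y_i=\prod_iY_i$.

For (3), suppose $Y$ and $Y'$ are $\cS$-universal and $Y\times Y'$ is minimal. Then $Y\times Y'=Y\times^{\cS}Y'$, so the intersection of any two members of $\cS$ contains a third. By compactness and Zorn's lemma, $\cS$ has an inclusion-minimal member $K$. Then $K\subseteq gKg^{-1}$ for all $g\in G$, so $K$ is normal.
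\end{proof}

Theorem~\ref{Thm:Free} allows an arbitrary quasi-invariant measure, so one might hope for a minimal flow into which every free Borel action embeds. This fails for every $G$.

\begin{prop}
There is a free Cantor flow which admits no equivariant Borel map to any minimal metrizable flow with more than one point.
\end{prop}

\begin{proof}
Let $Z_1$ and $Z_2$ be two of the flows from Theorem~\ref{Thm:Free}. We show that $Z_1\sqcup Z_2$ works. Suppose $f_i\colon Z_i\to Y$ are equivariant Borel maps, where $Y$ is minimal and metrizable. Suppose also that $U_1,U_2\subseteq Y$ are non-empty open sets with disjoint closures.

Each $f_i$ has a continuous restriction to an invariant dense $G_\delta$ set $Z_i'\subseteq Z_i$, and $f_i[Z_i']$ is dense in $Y$. So there are non-empty open sets $O_i\subseteq Z_i$ with $f_i[O_i\cap Z_i']\subseteq U_i$. As $Z_1\times Z_2$ is minimal, it equals $C\cdot(O_1\times O_2)$ for some finite $C$. The closed set $C\cdot(\overline{U_1}\times\overline{U_2})$ then contains $f_1[Z_1']\times f_2[Z_2']$, so it is all of $Y\times Y$. But it misses the diagonal, a contradiction.
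\end{proof}

\end{document}
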